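\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Shadows of rotating black holes in nonlinear electrodynamics: monotonicity theorems, a sharp bound on the oblateness and constraints from EHT results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the shadow of Kerr-like black holes (BHs) with an arbitrary mass function, assuming that the tangential pressure of the static seed is nonnegative and does not increase outward. This class contains the Kerr--Newman BH and the rotating metrics built from electrically charged BHs of causal nonlinear electrodynamics (NED). It also contains the Born--Infeld-type BH whose shadow Raza et al.\ studied numerically. First, we show that the shadow is an intersection of explicit discs. We then prove, for every inclination, that increasing the spin places the shadow inside a translate of the previous one, and that this stays true after both are rescaled to unit height. In the model of Raza et al.\ the same holds for the charge and the nonlinearity parameter. Thus the area and oblateness decrease and the distortion increases over the whole parameter space. At given mass, spin and inclination, the Kerr shadow is both the largest and the roundest in the class. Moreover, the oblateness always obeys $1/\sqrt2\le D\le1$, and both constants are optimal. Finally, we show that two diameters determine the spin and inclination when the mass function is known, and we obtain Event Horizon Telescope constraints that hold for all spins and inclinations.
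\end{abstract}

\section{Introduction}

The images of M87* and Sgr A* obtained by the Event Horizon Telescope (EHT) \cite{EHT1,EHT2} have made the size and shape of the black hole (BH) shadow a standard test of the Kerr metric. The usual observables are the distortion $\delta_s$ of Hioki and Maeda \cite{HM}, and the area $A$ and oblateness $D$ \cite{KG}.

Raza et al.\ \cite{Raza} computed these observables for a rotating version of a BH in nonlinear electrodynamics (NED) found by Balart et al.\ \cite{Balart}. From plots at selected parameter values, they concluded that $A$ and $D$ decrease, and $\delta_s$ increases, with the spin $a$, the charge $q$ and the nonlinearity parameter $b$. Similar trends have been reported for other metrics, again numerically \cite{KG,Ezzaki}, and perturbative formulas for Kerr-like shadows are available \cite{Pert}.

General theorems are known for static, spherically symmetric BHs. Energy conditions bound the shadow radius from above by $3\sqrt3M$ \cite{YL,Vert} and from below \cite{Hod}, and they constrain the photon ring \cite{Walia}. Much less is known with rotation. Feng and L\"u \cite{FL} conjectured a chain of inequalities which implies that half the horizontal diameter is at most $3\sqrt3M$. They checked it on examples and found from plots that rotation reduces the shadow. Recently, Vertogradov \cite{Vert} suggested that, under suitable energy conditions, a rotating shadow cannot exceed the Kerr one. The uniqueness of the parameters behind a complete Kerr or Kerr--Newman shadow curve was studied in Refs.~\cite{MPO,HMi}.

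The aim of this work is to replace the numerical trends of Ref.~\cite{Raza} by theorems, valid for a class of metrics with a free function. We prove inclusions between whole shadows, which are stronger than inequalities between single observables. The two upper bounds just mentioned follow for this class. Our main results concern the shape: the monotonicity of the rescaled shadow (Theorem~\ref{thm:shape}) and the optimal bound $D\ge1/\sqrt2$ (Theorem~\ref{thm:sharp}). We know of no earlier result of either kind for a general mass function.

The paper proceeds as follows. Sects.~\ref{sec:static} and \ref{sec:rot} introduce the metrics. Sect.~\ref{sec:shadow} contains the theorems on the shadow, Sect.~\ref{sec:eht} applies them to the EHT data, and Sect.~\ref{sec:concl} summarizes the results. We use geometrized units, and a prime denotes $d/dr$.

\section{Charged Black Hole with Nonlinear Electrodynamics}\label{sec:static}

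Consider a static metric with $-g_{tt}=g^{rr}=1-2m(r)/r$, where $m$ is smooth and tends to $M>0$ at infinity. Its energy density is $m'/4\pi r^2$ and its tangential pressure is $P/8\pi$, where
\begin{equation}
P=-m''/r .
\end{equation}
The conditions that we shall use are
\begin{equation}\label{adm}
P\ge0,\qquad P'\le0 .
\end{equation}
They make $m$ concave. Since $m$ has a finite limit, they also give $m'\ge0$ and $m\le M$.

For an electrically charged BH in NED one has $m'=r^2\mathcal H(\mathcal D)$, where $\mathcal D=q/r^2$ and $\mathcal H$ is the suitably normalized Hamiltonian, with $\mathcal H(0)=0$. Then
\[
P=2(\mathcal D\mathcal H_{\mathcal D}-\mathcal H),\qquad dP/d\mathcal D=2\mathcal D\mathcal H_{\mathcal D\mathcal D}.
\]
Hence (\ref{adm}) holds whenever $\mathcal H$ is convex in $\mathcal D$, which is a necessary condition for causality \cite{RT}. The concavity of $m$ has been used to study horizons in causal NED; see Ref.~\cite{RT} and references therein.

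The solution of Refs.~\cite{Balart,Raza} has
\begin{equation}\label{model}
m=M-\frac{q^2}{2\ell}\arctan\frac{\ell}{r},\qquad \ell^2=\frac qb,\qquad P=\frac{q^2}{(r^2+\ell^2)^2},
\end{equation}
so it satisfies (\ref{adm}) for all $r>0$. Moreover,
\begin{equation}\label{Uqb}
-\frac{\partial m}{\partial q}=\int_r^\infty\frac{bq(2bu^2+q)}{2(bu^2+q)^2}\,du,\qquad
-\frac{\partial m}{\partial b}=\int_r^\infty\frac{q^3}{2(bu^2+q)^2}\,du .
\end{equation}
For $q,b>0$ both integrands are positive and decreasing in $u$. Both functions in (\ref{Uqb}) are therefore positive, strictly decreasing and convex in $r$.

\section{Rotating Black Hole}\label{sec:rot}

The Newman--Janis construction used in Ref.~\cite{Raza} gives the G\"urses--G\"ursey metric \cite{GG},
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\!\theta\,d\phi)^2+\frac{\sin^2\!\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,
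\end{equation}
where $a\ge0$ and
\[
\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=h+a^2,\qquad h=r^2-2rm .
\]
The horizon $r_+>0$ is the largest zero of $\Delta$. We call the BH \emph{admissible} if (\ref{adm}) holds for $r\ge r_+$.

The Kerr and Kerr--Newman BHs are admissible, as are the NED BHs of Sect.~\ref{sec:static}. So are the rotating Hayward and Bardeen BHs, with $m=Mr^3/(r^3+l^3)$ and $m=Mr^3/(r^2+l^2)^{3/2}$. Indeed, $\Delta=0$ and $\Delta'\ge0$ imply $m\ge rm'$ at $r_+$, which gives $r_+^3\ge2l^3$ and $r_+^2\ge2l^2$, respectively. Direct differentiation shows that (\ref{adm}) holds for $r^3\ge5l^3/4$ and $r^2\ge4l^2/3$, respectively.

We take the BH to be non-extremal, $\Delta'(r_+)>0$. Where $m$ is concave, $\Delta/r=r-2m+a^2/r$ is convex. A negative value of $\Delta$ in that range therefore guarantees a non-extremal horizon further out. In particular, lowering $a$, or lowering $q$ or $b$ in (\ref{model}), keeps us within the class.

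As in Ref.~\cite{Raza}, the shadow is defined by the null geodesics of (\ref{metric}). This has two limitations. The Newman--Janis construction does not give an exact solution of the Einstein--NED equations beyond Maxwell theory \cite{KTS}. Also, photons in NED can follow effective light cones \cite{dePaula}, which we do not treat.

\section{Photon motion and shadow of the BH}\label{sec:shadow}

Let a distant observer have inclination $\theta_0\in[0,\pi/2]$ and celestial coordinates $(\alpha,\beta)$. We set
\begin{equation}
\sigma=a\sin\theta_0,\quad c=a\cos\theta_0,\quad x=\alpha+\sigma,\quad y=\beta,\quad z=r^2,\quad Z=z+c^2 .
\end{equation}
The radial potential for unit energy is \cite{Tsukamoto,Raza}
\[
\mathcal R=(r^2+a^2-a\xi)^2-\Delta\big[\eta+(\xi-a)^2\big],
\]
with $\xi=-\alpha\sin\theta_0$ and $\eta=\beta^2+(\alpha^2-a^2)\cos^2\theta_0$. In our variables,
\begin{equation}
\mathcal R=(Z+\sigma x)^2-\Delta\rho^2,\qquad \rho^2=x^2+y^2 .
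\end{equation}
A ray traced back from the observer reaches the horizon when $\mathcal R>0$ for all $r>r_+$. In that case $Z+\sigma x$ cannot vanish, so it is positive. The closed shadow is therefore
\begin{equation}\label{S}
S=\big\{(x,y):\ \sqrt\Delta\,\rho\le Z+\sigma x\ \text{ for all } r\ge r_+\big\}.
\end{equation}
Each inequality defines a convex set, so $S$ is convex for every $m$. In polar coordinates its boundary is
\[
\frac1{\rho(\psi)}=\max_{r\ge r_+}\frac{\sqrt\Delta-\sigma\cos\psi}{Z}.
\]
By this formula, the shadow of an extremal BH is the limit of the shadows of the non-extremal BHs with mass functions $m+\epsilon$, $\epsilon\downarrow0$. The non-strict bounds below thus extend to extremal BHs.

\subsection{The shadow as an intersection of discs}

With a subscript $z$ denoting $d/dz$, define
\begin{gather}
k=h_z=1-\frac mr-m',\qquad n=m-rm',\qquad g=r-3m+rm'=kr-2n,\\
V=Zk-h-c^2=rn-c^2(1-k),\qquad G=2(h+c^2)-Zk=rg+c^2(2-k),\\
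\lambda=\frac2k,\quad R=\lambda\sqrt V,\quad s=-\frac{G}{2\sqrt V},\quad \Omega=\frac{\sqrt V}{Z},\quad \Gamma=-\frac GZ,\quad J=\Gamma_z=k_z-\frac{2V}{Z^2}.
\end{gather}
Note that $Zk=G+2V$ and $\Delta=G+V+\sigma^2$. Direct calculation gives
\begin{gather}
n'=r^2P,\qquad k'=\frac n{r^2}+rP,\qquad g''=-r^2P',\qquad V_z=Zk_z,\label{id1}\\
Z^2k^2-4\Delta V=4V(s^2-\sigma^2),\label{id2}\\
(\Omega^2)_z=\frac JZ,\qquad s=\frac{\Gamma}{2\Omega},\qquad 2Z\Omega^2-\Gamma=k,\qquad s_z=\frac{kJ}{4Z\Omega^3}.\label{id3}
\end{gather}
We also have
\begin{equation}\label{leg}
R^2=2Z\lambda-(h+c^2)\lambda^2 .
\end{equation}
The right-hand side is stationary in $z$ at fixed $\lambda$, because $k\lambda=2$. Regarding $R$ as a function of $\lambda$, we obtain
\begin{equation}\label{id4}
\frac{dR}{d\lambda}=s,\qquad R-s\lambda=\frac1\Omega .
\end{equation}

\begin{lemma}\label{lem}
For an admissible BH the following hold on $r\ge r_+$.
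\begin{enumerate}
\item[(a)] $0<k<1$, $k'>0$, $rn>a^2$ and $V>\sigma^2$.
\item[(b)] $(G-Z)/r$ is convex and nonincreasing in $r$. The function $G/r$ is convex and has exactly one zero $r_0$, at which its slope is positive.
\item[(c)] If $J(r_1)\le0$, then $k_{zz}\le0$ and $Z^{3/2}J$ is nonincreasing on $[r_1,\infty)$.
\item[(d)] There are radii $r_+<r_L\le r_0\le r_R$ with $s(r_L)=\sigma$ and $s(r_R)=-\sigma$, such that $s>\sigma$ on $[r_+,r_L)$ and $J\le0$ on $[r_L,\infty)$.
\item[(e)] $\lambda$ is a convex function of $r$ on $[r_+,r_R]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At the horizon $k>0$, $rn=r^2k+a^2$ and $V=Zk+\sigma^2$. By (\ref{id1}), $n$ is nondecreasing and hence positive, so $k$ and $V$ increase. Since $m\ge n>0$ and $m'\ge0$, we have $k<1$.

(b) We have $(G-Z)/r=g-r+c^2(1-k)/r$. Here $g''\ge0$ and $g'-1=-2m'+rm''\le0$. The function $(1-k)/r$ decreases by (a), and
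\[
\Big(\frac{1-k}{r}\Big)''=\frac{4n}{r^4}-P'+\frac{2(1-k)}{r^3}>0 .
\]
This proves the first claim. Since $Z/r$ is convex, so is $G/r$. It is negative at the horizon, where $G=-2\sigma^2-Zk$, and it tends to $+\infty$. This gives the second claim.

(c) Differentiation gives
\begin{equation}\label{JJ}
(Z^{3/2}J)_z=Z^{3/2}\Big(k_{zz}-\frac{J}{2Z}\Big).
\end{equation}
Let $\bar J=k_z-2n/r^3$ be the expression for $J$ with $c=0$. Since $0<V\le rn$ and $Z\ge z$, we have $\bar J\le J$. Also $2r^3\bar J=r^3P-3n$, whose derivative is $r^3P'\le0$. Hence $\bar J\le0$ on $[r_1,\infty)$, and (\ref{JJ}) with $c=0$ gives $k_{zz}\le\bar J/2z$. On that interval,
\[
k_{zz}\le\frac{\bar J}{2z}\le\frac{\bar J}{2Z}\le\frac{J}{2Z},
\]
which proves both claims.

(d) At the horizon $s>0$, so (\ref{id2}) gives $s>\sigma$ there. Also $s(r_0)=0$ and $s\to-\infty$ as $r\to\infty$. Let $r_L$ and $r_R$ be the first radii at which $s=\sigma$ and $s=-\sigma$. Then $s_z(r_L)\le0$, so $J(r_L)\le0$ by (\ref{id3}), and (c) applies.

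(e) For $r\le r_R$ we have $s\ge-\sigma$, so
\[
rg\le G\le2\sigma\sqrt V\le2a\sqrt{rn}\le2rn .
\]
Thus $kr=g+2n\le4n$. Put $j=r^3P$. Then $k'=(n+j)/r^2$ and $k''=2(j-n)/r^3+rP'$, so
\[
\tfrac12k^3\lambda''=2k'^2-kk''\ge\frac{2}{r^4}\big[(n+j)^2-kr(j-n)\big].
\]
The bracket is positive if $j\le n$. Otherwise it is at least $(j-n)^2+4n^2$.
\end{proof}

Subscripts $0$, $L$ and $R$ will denote values at $r_0$, $r_L$ and $r_R$. Let $\Delta\alpha$ and $\Delta\beta$ be the horizontal and vertical diameters of $S$, so that $D=\Delta\alpha/\Delta\beta$.

\begin{theorem}\label{thm:disc}
The shadow of an admissible BH is the intersection of the closed discs with centre $(\sigma\lambda(r),0)$ and radius $R(r)$, $r\ge r_+$. The discs with $r_L\le r\le r_R$ suffice. The shadow contains the points $(\sigma\lambda_0,\pm R_0)$, and
\begin{equation}\label{diam}
\Delta\beta=2R_0,\qquad \frac1{R_0^2}=\Omega_0^2=\max_{r\ge r_+}\frac{h+c^2}{Z^2},\qquad
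\Delta\alpha=\frac1{\Omega_L}+\frac1{\Omega_R}.
\end{equation}
In particular $D\le1$, and $\Delta\beta$ depends on $a$ and $\theta_0$ only through $a\cos\theta_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem}(a), $\Delta$ is increasing and convex in $z$. Its tangent line at a radius $r_1$ is $T=k_1Z-V_1+\sigma^2$. Completing the square gives
\begin{equation}\label{square}
\min_{Z\in\mathbb R}\big[(Z+\sigma x)^2-\rho^2T\big]=\frac{\rho^2}{\lambda_1^2}\big[R_1^2-(x-\sigma\lambda_1)^2-y^2\big].
\end{equation}
If a point lies in every disc, then $\mathcal R(r_1)\ge0$ for every $r_1$, so the point lies in $S$.

Conversely, take a point of $S$. The bracket on the left of (\ref{square}) is nonnegative for $z\ge r_+^2$, because $T\le\Delta$ there. It is nonnegative for $z<r_+^2$, because $T\le0$ there. Hence the point lies in the disc if $\rho>0$. The origin lies in every disc since $V>\sigma^2$.

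For $r<r_L$, Eq.~(\ref{id4}) and $s>\sigma$ give $R-R_L\ge\sigma(\lambda-\lambda_L)$, so the disc at $r$ contains the disc at $r_L$. In the same way, each disc with $r>r_R$ contains the disc at $r_R$.

Now put $Q=k^2-2\Delta k_z$. Eq.~(\ref{id2}) gives $Q=4V(s^2-\sigma^2)/Z^2-2\Delta J$, so $Q_L\ge0$. Since $Q_z=-2\Delta k_{zz}$, Lemma~\ref{lem}(c) gives $Q\ge0$ on $[r_L,\infty)$. From (\ref{leg}),
\[
\frac{d^2(R^2)}{d\lambda^2}=2\sigma^2+\frac{Q}{k_z}\ge2\sigma^2
\]
on that interval. As $s_0=0$, it follows that $R^2\ge R_0^2+\sigma^2(\lambda-\lambda_0)^2$. Thus $(\sigma\lambda_0,\pm R_0)\in S$. Since $S$ lies in the disc at $r_0$, we get $\Delta\beta=2R_0$ and $D\le1$.

The function $(h+c^2)/Z^2$ has $z$-derivative $-G/Z^3$. Its maximum is therefore at $r_0$, where it equals $\Omega_0^2=R_0^{-2}$. The radius $r_0$ is the largest zero of $G$, which does not involve $\sigma$.

Finally, $S$ is convex and symmetric in $y$, so its horizontal extent is attained at $y=0$. By (\ref{id4}) the endpoints are $\min(R+\sigma\lambda)=1/\Omega_R$ and $-\min(R-\sigma\lambda)=-1/\Omega_L$.
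\end{proof}

For $\theta_0=\pi/2$ the last statement recovers the known spin independence of the vertical diameter \cite{GPL}.

\subsection{Size}

At height $|y|\le R_0$, the shadow is the interval $-X_-\le x-\sigma\lambda_0\le X_+$, where
\begin{equation}\label{X}
X_\pm(y)=\min_{r\ge r_+}\Big[\sqrt{R^2-y^2}\pm\sigma(\lambda-\lambda_0)\Big].
\end{equation}
The minimum is attained in $[r_L,r_R]$.

\begin{theorem}\label{thm:size}
Fix $\theta_0$.
\begin{enumerate}
\item[(i)] Let two BHs (\ref{metric}) have the same spin, with $\tilde m\le m$ for $r\ge\tilde r_+$. Then $\tilde S\subset S$. Admissibility is not needed here.
\item[(ii)] Let the BH with mass function $m$ and spin $\tilde a$ be admissible, and let $0\le a<\tilde a$. Then $S(\tilde a)$ is properly contained in a horizontal translate of $S(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $\tilde\Delta\ge\Delta$, and hence $\tilde r_+\le r_+$. The inequalities (\ref{S}) for $\tilde S$ then imply those for $S$.

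(ii) We first raise $c$ at fixed $\sigma$, and then raise $\sigma$ at fixed $c$. In both steps $r_+$ decreases, so no disc is lost.

In the first step the centres do not move, while each radius $R=\lambda\sqrt{rn-c^2(1-k)}$ strictly decreases. So $S$ shrinks and $R_0$ strictly decreases.

In the second step $R(r)$, $\lambda(r)$ and $r_0$ do not change. Since $R\ge R_0$, the minimum in (\ref{X}) is attained on the side where $\pm(\lambda-\lambda_0)\le0$. There the expression equals $\sqrt{R^2-y^2}-\sigma|\lambda-\lambda_0|$, which is nonincreasing in $\sigma$. For $\sigma>0$ and $|y|<R_0$, the radius $r_0$ is not a minimizer, because $s_0=0$. So $X_\pm(y)$ strictly decreases with $\sigma$.
\end{proof}

The second step is an elementary collinear case of the Kneser--Poulsen principle that separating discs reduces their intersection \cite{BC}.

By (ii), the area and perimeter of the shadow strictly decrease with the spin, and no width increases. In the model (\ref{model}) the same holds for $q$ and $b$, by (i), (\ref{Uqb}) and (\ref{diam}).

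\begin{corollary}\label{cor:kerr}
Suppose only that $m'\ge0$ for $r\ge r_+$. Then $a\le M$, and $S$ lies inside the Kerr shadow with the same $M$, $a$ and $\theta_0$. Consequently $S$ lies in a disc of radius $3\sqrt3M$, and $A\le27\pi M^2$.
\end{corollary}

\begin{proof}
Since $m\le M$, the Kerr function $\Delta$ is nonpositive at $r_+$, so $a\le M$. Apply (i), and then apply (ii) to the Kerr family.
\end{proof}

For the metrics (\ref{metric}), this proves the upper bounds proposed in Refs.~\cite{FL,Vert}.

\subsection{Distortion}

The inclusions above do not control ratios such as $D$, because the height shrinks together with the width. We therefore consider the rescaled shadow
\begin{equation}
\hat S=\frac{S-(\sigma\lambda_0,0)}{R_0}.
\end{equation}
It lies in the unit disc and contains $(0,\pm1)$. With $d_\pm=X_\pm(0)/R_0\le1$, the reference circle of Ref.~\cite{HM} has radius $R_0(1+d_+^2)/2d_+$. Hence
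\begin{equation}\label{Dd}
D=\frac{d_++d_-}{2},\qquad \delta_s=2-\frac{4Dd_+}{1+d_+^2}.
\end{equation}
If $\hat S$ shrinks, then $D$ cannot increase and $\delta_s$ cannot decrease.

\begin{theorem}\label{thm:shape}
At fixed $\theta_0$, the set $\hat S$ is nonincreasing under inclusion along each of the following families of admissible BHs.
\begin{enumerate}
\item[(i)] The spin increases at fixed $m$.
\item[(ii)] The spin is fixed, and $m$ depends smoothly on a parameter $\tau$, with $U=-\partial_\tau m$ nonnegative, nonincreasing and convex in $r$.
\end{enumerate}
For $\sigma>0$, $D$ strictly decreases and $\delta_s$ strictly increases in case (i). The same is true in case (ii) if $U'<0$.
\end{theorem}

\begin{proof}
Raising $\sigma$ at fixed $c$ leaves $R_0$ and $\lambda_0$ unchanged and strictly lowers $X_\pm(y)$ for $|y|<R_0$, as shown above. It remains to treat two variations at fixed $\sigma>0$: the one in (ii), and the one with $\tau=c^2$. For $\sigma=0$ the set $\hat S$ is the unit disc.

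By the stationarity of (\ref{leg}),
\begin{equation}\label{W}
\partial_\tau R\big|_\lambda=-\frac{rW}{\sqrt V},\qquad
W=\lambda U\ \text{ in case (ii)},\qquad W=\frac{\lambda-2}{2r}\ \text{ for }\tau=c^2 .
\end{equation}
A product of nonnegative, nonincreasing convex functions has the same three properties. By Lemma~\ref{lem}(a,e), $W$ has them on $[r_+,r_R]$.

Label the discs by $\mu=(\lambda-\lambda_0)/R_0$ and put $\hat R=R/R_0$. The discs defining $\hat S$ have centre $(\sigma\mu,0)$ and radius $\hat R$. Since $s_0=0$ and $R_0=Z_0/\sqrt{V_0}$, Eq.~(\ref{W}) gives
\[
\partial_\tau R_0=-BR_0,\qquad B=r_0W_0/Z_0\ge0 .
\]
Set $C=(\partial_\tau\lambda_0+B\lambda_0)/2$. Using (\ref{id4}), we find
\begin{equation}
R_0\,\partial_\tau\hat R\big|_\mu=-\frac{rW}{\sqrt V}+B(R-s\lambda)+2Cs=-\frac{r\,\Phi}{\sqrt V},
\end{equation}
where
\begin{equation}\label{Phi}
\Phi=W+(C-B)\frac Gr+B\,\frac{G-Z}{r}.
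\end{equation}

At $\mu=0$ we have $\hat R=1$ and $\partial_\mu\hat R=0$ for every $\tau$. Hence $\Phi(r_0)=\Phi'(r_0)=0$. The first and third terms of (\ref{Phi}) have nonpositive slope at $r_0$, while $G/r$ has positive slope there. This forces $C\ge B$. By Lemma~\ref{lem}(b), all three terms of (\ref{Phi}) are then convex on $[r_+,r_R]$. A convex function with a double zero is nonnegative, so
\[
\partial_\tau\hat R\big|_\mu\le0\qquad\text{for } r_L\le r\le r_R .
\]

At a fixed height $|Y|<1$, the half-widths of $\hat S$ are $\min_\mu[(\hat R^2-Y^2)^{1/2}\pm\sigma\mu]$. They are continuous in $\tau$, because the minimizers stay locally in a compact range of radii outside the horizon. Freezing $\mu$ at a minimizer with $r\in[r_L,r_R]$ bounds the half-width from above at nearby $\tau$. Its upper right derivative is therefore nonpositive at every $\tau$, so it is nonincreasing.

If $U'<0$, then $W''\ge2\lambda'U'>0$, so $\Phi>0$ at $r_L$ and $r_R$. Then $d_\pm$ strictly decrease, and (\ref{Dd}) completes the proof.
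\end{proof}

By (\ref{Uqb}), case (ii) applies to both $q$ and $b$. Theorems~\ref{thm:size} and \ref{thm:shape} thus establish the trends of $A$, $D$ and $\delta_s$ reported in Ref.~\cite{Raza}, for all parameters and inclinations.

\begin{corollary}\label{cor:round}
For every admissible BH, $\hat S\subset\hat S_{\rm Kerr}$ at the same $M$, $a$ and $\theta_0$. Hence $D\le D_{\rm Kerr}$ and $\delta_s\ge\delta_{s,\rm Kerr}$.
\end{corollary}

\begin{proof}
Use the family $m_\tau=M-\tau(M-m)$, $0\le\tau\le1$. Its pressure is $\tau P$, and $U=M-m$ is nonnegative, nonincreasing and convex.
\end{proof}

\subsection{Bound on the oblateness}

The extremal Kerr BH seen edge-on has $D=\sqrt3/2$. Corollary~\ref{cor:round} raises the question of how much flatter an admissible shadow can be.

\begin{theorem}\label{thm:sharp}
Every admissible BH satisfies, at every inclination,
\begin{equation}
\frac1{\sqrt2}\le D\le1 .
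\end{equation}
The upper bound is attained when $\sigma=0$. The lower bound is the infimum of $D$ within the model (\ref{model}).
\end{theorem}

\begin{proof}
The upper bound is part of Theorem~\ref{thm:disc}. Let $\sigma>0$ and define
\[
\nu=\sqrt{Z_L/Z},\qquad u=\Gamma/\Gamma_L,\qquad t=\nu(r_0),\qquad \chi=\Omega_0/\Omega_L,\qquad w=\Omega_R/\Omega_L .
\]
Since $\Gamma=2s\Omega$, the variable $u$ takes the values $1$, $0$ and $-w$ at $r_L$, $r_0$ and $r_R$. By (\ref{diam}), $2D=\chi(1+1/w)$. We must therefore show that
\begin{equation}\label{goal}
\chi^2\ge\frac{2w^2}{(1+w)^2}.
\end{equation}

\emph{Step 1: two inequalities.} The derivative $du/d\nu$ is a positive multiple of $-Z^{3/2}J$. By Lemma~\ref{lem}(c,d), $u$ is a nondecreasing concave function of $\nu$ for $r\ge r_L$. Comparison with the chord through $r_0$ and $r_L$ gives
\[
\nu\le t+(1-t)u\quad(0\le u\le1),\qquad \nu\ge t+(1-t)u\quad(u\le0).
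\]
By (\ref{id3}), $d\Omega^2=\kappa\,\Omega_L^2\nu^2\,du$, where $\kappa=\Gamma_L/(Z_L\Omega_L^2)$. We have $0<\kappa<2$, because $k_L>0$. Integration gives $w<\chi<1$ and
\begin{align*}
1-\chi^2&\le\kappa I, & I&=\int_0^1[t+(1-t)u]^2du=\frac{1+t+t^2}{3},\\
\chi^2-w^2&\ge\kappa K, & K&=\int_{-w}^0[t+(1-t)u]_+^2\,du=\frac{t^3-e^3}{3(1-t)} .
\end{align*}
Here $[\,\cdot\,]_+$ is the positive part and $e=[t-w(1-t)]_+$. With $\Theta=K/I=(t^3-e^3)/(1-t^3)$, we obtain
\begin{equation}\label{two}
\chi^2\ge1-2I,\qquad \chi^2\ge\frac{w^2+\Theta}{1+\Theta}.
\end{equation}
The first bound decreases with $t$. The second increases with $t$ at fixed $w$. To see this, note that $K/t^2$ increases and $I/t^2$ decreases as $(1-t)/t$ decreases, so $\Theta$ increases.

\emph{Step 2: elimination of $t$.} If $w\ge1/2$, then $2D>1+w\ge3/2$ and we are done. Otherwise put $t_*=(1-3w^2)/[3(1-w^2)]$, which lies in $(0,1)$. At $t=t_*$ we have $e=e_*=[1-3w]_+/[3(1-w)]$ and
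\[
1-2I=w^2+(1-w^2)t_*^3=\frac{1+18w^2-27w^4}{27(1-w^2)^2}=:F .
\]
For $t\le t_*$, the first bound in (\ref{two}) gives $\chi^2\ge F$. For $t\ge t_*$, the second gives $\chi^2\ge(F-e_*^3)/(1-e_*^3)$. In both cases $\chi^2\ge F-e_*^3$.

For $1/3\le w<1/2$ we have $e_*=0$ and
\[
F-\frac{2w^2}{(1+w)^2}=\frac{(1-3w)^2(1+6w-9w^2)}{27(1-w^2)^2}\ge0 .
\]
For $w<1/3$,
\[
F-e_*^3-\frac{2w^2}{(1+w)^2}=\frac{2w(1-3w)^2(3-5w+6w^2)}{27(1-w)^3(1+w)^2}\ge0 .
\]
This proves (\ref{goal}).

\emph{Step 3: sharpness.} In (\ref{model}), take $\theta_0=\pi/2$ and use $\ell$ as the unit of length. For small $\epsilon>0$, choose
\begin{equation}
q=b=(1+2\epsilon^2)^{-1/2},\qquad M=q^2\Big(\frac\pi4+\frac{8\epsilon^3}{3}\Big),\qquad a=\sqrt3\,q\epsilon^2 .
\end{equation}
With $r=\epsilon\zeta$,
\[
\Delta=\frac{q^2\epsilon^4}{3}\big[6\zeta^2-16\zeta+9+N_\epsilon(\zeta)\big],\qquad
N_\epsilon=\frac{3\zeta(\epsilon\zeta-\arctan\epsilon\zeta)}{\epsilon^3}.
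\]
For $\zeta>0$ we have $0<N_\epsilon<\zeta^4$, and $N_\epsilon\to\zeta^4$ locally uniformly as $\epsilon\to0$. The bracket therefore tends from below to $p(\zeta)=(\zeta-1)^2(\zeta^2+2\zeta+9)$. It is negative at $\zeta=1$ and positive for $\zeta\ge2$. So the metric is a non-extremal BH, and $r_+/\epsilon\to1$.

From (\ref{diam}),
\[
\frac1{R_0^2}\le\frac{q^2}{3}\max_{\zeta>0}\Big(1+\frac6{\zeta^2}-\frac{16}{\zeta^3}\Big)=\frac{3q^2}{8}.
\]
The inequality (\ref{S}) at $r_+$ gives $-x\le r_+^2/a$ on $S$, and $r_+^2/a\to1/\sqrt3$. At a fixed large $\zeta$ it gives $x\le r^2/(\sqrt\Delta-a)$. This bound tends to $\sqrt3\,\zeta^2/(\sqrt{p(\zeta)}-3)$ as $\epsilon\to0$, and then to $\sqrt3$ as $\zeta\to\infty$. Therefore
\[
\limsup_{\epsilon\to0}D\le\frac{\sqrt3+1/\sqrt3}{2\sqrt{8/3}}=\frac1{\sqrt2}. \qedhere
\]
\end{proof}

Along this sequence $q/M\to4/\pi$, $bM\to\pi/4$ and $a/M\to0$. In the model of Ref.~\cite{Raza}, a BH with arbitrarily small $a/M$ can thus cast a flatter shadow than any Kerr BH.

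\subsection{Parameter Estimation}

Suppose that the mass function is known. By Theorem~\ref{thm:disc} and the proof of Theorem~\ref{thm:size}, $\Delta\beta$ is a strictly decreasing function of $c$ alone. At fixed $c$, $\Delta\alpha$ strictly decreases with $\sigma$. The two diameters therefore determine $c$ and $\sigma$ uniquely. They give the spin and, when $a>0$, the inclination in $[0,\pi/2]$. The rest of the shadow curve is not needed.

For an equatorial observer of the model (\ref{model}) with known $M$ and $b$, the same argument shows that $\Delta\beta$ determines $q$, after which $\Delta\alpha$ determines $a$. Ref.~\cite{Raza} used the pair $(A,D)$ for this purpose. We have not proved uniqueness for that pair.

If the mass function is admissible but unknown, Corollary~\ref{cor:round} still gives a one-sided estimate. At known $\theta_0>0$, the value of $a/M$ obtained by matching $D$ to a Kerr shadow is an upper bound on the true value.

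\section{Constraining with EHT Observations}\label{sec:eht}

For comparison with Ref.~\cite{Raza}, we adopt its inputs. We identify the measured angular diameter with $2R_a/d$, where $R_a=\sqrt{A/\pi}$, and hold the mass and the distance $d$ fixed:
\begin{center}
\begin{tabular}{lcccc}
 & $M/M_\odot$ & $d$ & diameter & $R_{\min}/M$\\ \hline
M87* & $6.5\times10^9$ & $16.8$ Mpc & $42\pm3\ \mu$as & $5.106$\\
Sgr A* & $4\times10^6$ & $8$ kpc & $48.7\pm7\ \mu$as & $4.225$
\end{tabular}
\end{center}
Here $R_{\min}$ corresponds to the lower end of the measured interval. In both cases the upper end exceeds $3\sqrt3M$, so by Corollary~\ref{cor:kerr} it imposes no constraint.

By Theorem~\ref{thm:size}, $R_a$ is at most the radius $R_{\rm st}$ of the static shadow, with equality at $a=0$. An admissible mass function is therefore compatible with the data for some spin and inclination \emph{if and only if} $R_{\rm st}\ge R_{\min}$. No scan over $a$ and $\theta_0$ is needed.

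For the model (\ref{model}), let $r_0$ be the static photon sphere, and put $\gamma=q^2/(r_0^2+\ell^2)$ and $v=\ell/r_0$. The equation $g(r_0)=0$ gives
\begin{equation}
M=\frac{r_0}{3}\Big[1+\frac\gamma2+\frac{3\gamma}{2}(1+v^2)\frac{\arctan v}{v}\Big],\qquad
R_{\rm st}=\frac{\sqrt3\,r_0}{\sqrt{1-\gamma}} .
\end{equation}
Setting $R_{\rm st}=R_{\min}$ gives the exact boundary of the allowed region in the $(q,b)$ plane.

A simpler necessary condition follows by evaluating the function maximized in (\ref{diam}) at $r=3M$, with $c=0$. For every admissible BH, spin and inclination,
\begin{equation}
2\,[M-m(3M)]\le M\Big(\frac{27M^2}{R_{\min}^2}-1\Big).
\end{equation}
For the model (\ref{model}) this reads
\begin{equation}
q\sqrt{bq}\,\arctan\frac{\sqrt{q/b}}{3M}\ \lesssim\
\begin{cases}0.036\,M&\text{for M87*},\\ 0.51\,M&\text{for Sgr A*}.\end{cases}
\end{equation}
In the Maxwell limit $b\to\infty$, the first line gives $q\lesssim0.33M$. These numbers do not include the errors in mass and distance or the calibration between the bright ring and the shadow. Including them changes only the observational interval used in the argument.

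\section{Conclusion}\label{sec:concl}

We studied the geodesic shadow of the metrics (\ref{metric}) under the two pressure conditions (\ref{adm}). The results hold for all inclinations and all spins that allow a horizon.
\begin{itemize}
\item The shadow is an intersection of discs with collinear centres. Its vertical diameter depends on spin and inclination only through $a\cos\theta_0$.
\item Increasing the spin shrinks the shadow up to a translation, both before and after rescaling to unit height. In the model of Ref.~\cite{Raza}, so does increasing $q$ or $b$. Hence $A$ and $D$ decrease and $\delta_s$ increases.
\item At given $M$, $a$ and $\theta_0$, the Kerr shadow is the largest and the roundest. The statement about size needs only a nonnegative energy density in the static seed.
\item The oblateness lies between $1/\sqrt2$ and $1$, and neither bound can be improved. A shadow with $D<1/\sqrt2$ would exclude the entire class.
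\item Two diameters determine the spin and inclination for a known mass function. The EHT size constraint on the mass function reduces exactly to the static one.
\end{itemize}
For the Kerr and Kerr--Newman BHs these are statements about exact solutions. Whether they extend to exact rotating Einstein--NED solutions, and to the effective photon geometries, is not settled here.

\end{document}
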